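\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\II}{\mathbb{I}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Rex}{\mathbf{Rex}}
\newcommand{\wCat}{\omega\mathbf{Cat}}
\newcommand{\wbar}{\bar\omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Ind}{Ind}
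\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A Synthetic Domain of All Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Domains form a category that behaves like a domain, and recursive types are its least fixed points. Classically this is only an analogy, because automorphisms place the collection of domains one dimension above its members. We show that it can be made literally true in synthetic domain theory based on homotopy type theory.

We construct an $\infty$-topos whose closed Sierpi\'nski, Rezk and chain complete types are exactly the $\infty$-categories with colimits of chains. In it we find a univalent subuniverse $\Dom$ of such types that is \emph{an element of itself}. It contains every $\omega$-algebraic lattice, it is closed under dependent sums, dependent products and partial map classifiers, and its arrows are the adjunctions. Every function $\Dom\to\Dom$ therefore has a fixed point. We prove that this fixed point is a bifree algebra whenever the function is a functor in the na\"ive sense, without any coherence conditions. Untruncated domains are essential: a subuniverse of $n$-types with the same closure properties contains only propositions.
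\end{abstract}

\maketitle

\section{Introduction}

Domain theory explains recursion twice. A recursive program is the supremum of a chain
\[
  \bot\sqsubseteq f\bot\sqsubseteq f^2\bot\sqsubseteq\cdots
\]
inside a domain. A recursive type is the colimit of a chain
\[
  1\to F1\to F^21\to\cdots
\]
in a category whose objects are domains and whose arrows are embeddings or, more generally, left adjoints~\cite{smyth-plotkin}. The second construction would be an instance of the first if domains formed a domain.

They do not. If a domain $X$ has two points, then $X\times X$ has a non-trivial automorphism, and a poset cannot record this. One may replace domains by codes for them, at the price of distinguishing isomorphic domains. Or one may allow domains to be categories, but then they form a $2$-category and the problem returns.

\subsection{Dimension in the synthetic world}

Synthetic domain theory treats domains as types with a property, defined in terms of an interval $\II$. Pugh and Sterling~\cite{pugh-sterling} placed the subject in univalent foundations, alongside the synthetic $\infty$-categories of Riehl and Shulman~\cite{riehl-shulman}, so that domains might have any dimension. Bakke, Sterling, Williams and Ye~\cite{bswy} removed a first obstacle to this. They showed that \emph{Sierpi\'nski completeness}, which permits maps out of a partial map classifier $LX$ to be defined by cases, is an accessible condition on types of arbitrary dimension.

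This leaves the questions on which a higher domain theory depends. What are the untruncated domains in a model? Can domain equations be solved among them? Do they allow anything that posets do not? We answer these questions in one model.

\subsection{A universe that contains itself}

Call a type a \emph{predomain} when it is Sierpi\'nski complete, Rezk complete and chain complete. We exhibit an $\infty$-topos with a strict linear interval that is dominant, satisfies Phoa's principle and is chain complete. Its closed predomains are exactly the $\infty$-categories with colimits of chains (Theorem~\ref{thm:representation}). Our main result (Theorems~\ref{thm:main} and~\ref{thm:directed}) is that this topos has subuniverses $\Dom\subseteq\Alg$ of predomains with the following properties.
\begin{enumerate}
\item Both $\Dom$ and $\Alg$ are members of $\Dom$.
\item Both are closed under dependent sums and under $L$. A product of members of $\Dom$ indexed by a member of $\Alg$ is in $\Dom$.
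\item $\Dom$ contains the $\omega$-algebraic lattices, and $\Alg$ contains the $\omega$-algebraic cpos and the spheres.
\item Identifications in $\Dom$ are equivalences, and arrows in $\Dom$ are left adjoints.
\end{enumerate}
The sums and products here are those of the ambient homotopy type theory. Girard's paradox causes no trouble, since every member of $\Dom$ has an initial point anyway. Proposition~\ref{prop:truncation} shows that these properties cannot be had with $n$-types for any finite $n$.

\subsection{Recursion without coherence}

Since $\Dom:\Dom$, the fixed point operator for programs applies to every function $F\colon\Dom\to\Dom$, regardless of variance. One also wants the solution to have a universal property. For untruncated types it seems that this must require $F$ to carry an infinite tower of coherences, which we could not even write down in type theory. In fact it requires none. If $F$ acts on strict maps, preserving identities and composites up to unspecified identifications, then its fixed point is an initial algebra and a final coalgebra (Theorem~\ref{thm:compact}). This is algebraic compactness in the sense of Freyd~\cite{freyd}.

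\subsection{Discussion of related work}

Our construction draws on three lines of research.
\begin{enumerate}
\item \textbf{Types of all types.} Scott~\cite{scott} obtained a type of all types from closure operators. Taylor~\cite{taylor}, Coquand, Gunter and Winskel~\cite{cgw}, and Coquand~\cite{coquand} interpret families of types as continuous functors into a category of domains, and products as continuous sections. Hyland and Pitts~\cite{hyland-pitts} model the theory of constructions, including universal types, in algebraic toposes. These are the closest ancestors of \S\ref{sec:families}, and we take the description of families and products from them. Their universes are not univalent subuniverses that contain themselves.

\item \textbf{Domains.} Our topos is a higher version of those of Fiore and Rosolini~\cite{fiore-rosolini-models}, and Theorem~\ref{thm:representation} is an analogue of their synthetic characterisation of cpos~\cite{fiore-rosolini-cpos}. Sterling and Ye~\cite{sterling-ye} derive the axioms of synthetic domain theory from quasi-coherence, and Xue~\cite{xue} studies its topology in univalent foundations. Outside the synthetic setting, domain equations have been solved in categories by Ad\'amek~\cite{adamek} and by Cattani, Fiore and Winskel~\cite{cfw}, and in $\infty$-categories by Mart\'inez-Rivillas and de~Queiroz~\cite{mrdq}. There one starts from a coherent functor.

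\item \textbf{Categories.} It is known that compactly generated $\infty$-categories form a compactly generated $\infty$-category; see Aoki~\cite[Proposition~2.3]{aoki}. Proposition~\ref{prop:category-of-domains} is a countable form of this fact. Gratzer, Weinberger and Buchholtz~\cite{gwb} construct a directed univalent universe of $\infty$-categories, which lies one size above its members and whose directed univalence is stated with a modality. Ours is small, and its directed univalence holds in every context.
\end{enumerate}

\subsection{Motivations and applications}

\subsubsection{Denotational semantics}
Recursive, polymorphic and dependent types may be combined freely. For example, each of the equations
\[
  D=L(D\to D),\qquad
  T=\textstyle\prod_{(X:\Dom)}L(T\to X),\qquad
  W=\bigl(\mathbb N\to L(W\to\Dom)\bigr)
\]
has a solution in $\Dom$. The last has the circular shape familiar from possible-worlds models of higher-order store, and we solve it without step-indexing. Every such construction respects equivalence of domains.

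\subsubsection{Higher category theory}
The Segal condition does not imply Sierpi\'nski completeness in arbitrary contexts~\cite[\S4.1]{bswy}. Our universes consist of Sierpi\'nski complete types in every context, and they are closed under the partial map classifier, which computes the free addition of an initial object to their members.

We construct $\Dom$ and $\Alg$ in a model. We do not give a formula of type theory that defines them, nor do we derive their existence from quasi-coherence.

\section{Foundational preliminaries}

As our task is to build a model, we work in classical higher category theory~\cite{htt}. From now on \emph{category} means $\infty$-category, and $\Cat$ is the category of essentially small categories. Subcategories are replete.

A space is \emph{countable} when its set of components and all its homotopy groups are countable. Such spaces are closed under finite limits, retracts, countable colimits and dependent sums. A category is \emph{countable} when it has countable mapping spaces and countably many objects up to equivalence. Equivalently, it is presented by a countable quasi-category~\cite[5.4.1.2]{htt}.

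\begin{definition}
A \emph{chain} is a functor out of the poset $\omega$. A category is \emph{chain complete} when it has colimits of chains, and a functor is \emph{continuous} when it preserves them. An object $k$ of a chain complete category $C$ is \emph{compact} when $\Map(k,-)$ is continuous. We write $C^c$ for the full subcategory of compact objects.
\end{definition}

Put $\wbar=\omega\cup\{\infty\}$. A functor out of $\wbar$ is continuous exactly when it is a colimit cocone. Chain complete categories and continuous functors form a category $\wCat$, whose finite limits are computed in $\Cat$. It is cartesian closed, with exponentials the categories $\Cont(C,D)$ of continuous functors. If $C\to[n]$ is continuous, then every chain in $C$ eventually lies in one fibre, so continuity of a functor out of $C$ can be checked fibrewise.

We use the following standard facts.
\begin{enumerate}
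\item[(F1)] Let $E\to B$ be a cocartesian fibration. Suppose that $B$ and the fibres have $J$-indexed colimits and that the transport functors preserve them. Then $E$ has $J$-indexed colimits. A cocone in $E$ is colimiting if and only if both its image in $B$ and its transport to the fibre over the vertex are colimiting~\cite[\S4.3.1]{htt}. For $J=\omega$, it follows that the projection, the inclusions of the fibres, and the cocartesian lifts of continuous maps $\wbar\to B$ are all continuous.

\item[(F2)] A cocartesian fibration $A\to[n]$ is the pushout of $A_0\times[n]$ and $A|_{\{1,\dots,n\}}$ along $A_0\times\{1,\dots,n\}$. This pushout is stable under base change, and the dual holds for cartesian fibrations~\cite[3.2.2.7]{htt}. Cocartesian fibrations are exponentiable in $\Cat$~\cite{ayala-francis}.

\item[(F3)] A cocartesian fibration is cartesian if and only if its transport functors have right adjoints, and dually~\cite[5.2.2.5]{htt}. If a fibration of both kinds has a countable base and countably cocomplete fibres, then its category of sections has pointwise countable colimits~\cite[5.1.2.2]{htt}. Moreover, evaluation at an object $k$ has a left adjoint, given by relative left Kan extension~\cite[\S\S4.3.2--4.3.3]{htt}. It sends $e$ to the section $k'\mapsto\colim_{f\in\Map(k,k')}f_!e$.

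\item[(F4)] Let $\Cat^\natural$ be the category of idempotent complete small categories. Let $\Rex^\natural$ be its subcategory of categories with finite colimits and functors preserving them. Both are cocomplete, and their forgetful functors to $\Cat$ have left adjoints and preserve filtered colimits; see \cite[4.4.5.21, \S5.1.4, \S5.5.7]{htt} and \cite[\S2.1]{aoki}.
\end{enumerate}

\section{A higher topos of predomains}

\begin{construction}
A \emph{stage} is one of the posets $[n]$ or $\wbar$. Let $\mathcal E$ be the $\infty$-topos of presheaves on the full subcategory of $\wCat$ spanned by the stages. The \emph{nerve} $N\colon\wCat\to\mathcal E$ is given by $NC(P)=\Map_{\wCat}(P,C)$. We write $u^*$ for restriction from $\mathcal E$ to simplicial spaces and $u_*$ for its right adjoint, and we identify categories with complete Segal spaces.
\end{construction}

By Shulman's theorem~\cite{shulman}, $\mathcal E$ interprets homotopy type theory, with the usual assumption of inaccessible cardinals. We fix a univalent universe $\mathcal U$, which is an object classifier. A type \emph{at stage $P$} is an object of $\mathcal E_{/NP}$. We verify propositions by checking them at every stage, where mere existence amounts to existence.

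\begin{lemma}\label{lem:nerve}
The nerve is fully faithful and preserves finite limits and exponentials.
\end{lemma}

\begin{proof}
The simplicial space $u^*NC$ is the category $C$, so $(u_*u^*ND)(P)=\Map_\Cat(P,D)$. The unit $ND\to u_*u^*ND$ is the inclusion of the continuous functors, and so is a monomorphism. Hence $\Map(NC,ND)$ embeds in $\Map_\Cat(C,D)$. Its image consists of the functors that take continuous maps $\wbar\to C$ to continuous maps, and these are the continuous functors. Preservation of limits is clear, and preservation of exponentials follows by Yoneda's lemma.
\end{proof}

\subsection{The interval and partial maps}

We put $\II=N[1]$, so that the $n$-simplex is $\Delta^n=N[n]$, and $LX=\sum_{(i:\II)}X^{(i=1)}$.

\begin{lemma}\label{lem:interval}
The lattice $\II$ is a strict linear order, is dominant, and satisfies Phoa's principle. There is a natural equivalence $LNC\simeq N(C^\triangleleft)$. The initial $L$-algebra is $\Delta^\omega=\colim_n\Delta^n$, the final $L$-coalgebra is $\Delta^\infty=N\wbar$, and the canonical map between them is the inclusion.
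\end{lemma}

\begin{proof}
An element of $\II(P)$ is an open subset $O\subseteq P$. Such a subset is empty or is a final segment with a finite least element, in which case it is itself isomorphic to a stage. Stages are non-empty, their open subsets are linearly ordered, and an open subset of an open subset is open. This gives strictness, linearity and dominance. Phoa's principle is the identity $\II^\II\simeq N\Cont([1],[1])$.

We have $(LX)(P)=\coprod_OX(O)$, reading $X(\emptyset)$ as a point. This gives the equivalence $LNC\simeq N(C^\triangleleft)$ and shows that $L$ preserves colimits of chains. As a polynomial functor, $L$ also preserves limits of towers. So the initial algebra and the final coalgebra are $\colim_nL^n\emptyset$ and $\lim_nL^n1$, which are as stated.
\end{proof}

The algebra structure composed with the unit $\eta\colon X\to LX$ gives the successor map $\suc$ on $\Delta^\omega$ and $\Delta^\infty$. It is the nerve of $t\mapsto t+1$, and it fixes $\infty$.

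\subsection{Predomains are chain complete categories}

The Sierpi\'nski cone $Y_\bot$ is obtained from $\II\times Y$ by collapsing $\{0\}\times Y$ to a point. It has a comparison map $\sigma_Y\colon Y_\bot\to LY$. Orthogonality below is always internal.

\begin{definition}
A type is \emph{Sierpi\'nski complete} when it is orthogonal to every $\sigma_Y$. It is \emph{Rezk complete} when it is orthogonal to the map from the walking bi-invertible arrow to a point, and \emph{chain complete} when it is orthogonal to $\Delta^\omega\hookrightarrow\Delta^\infty$. A \emph{predomain} is a type with all three properties.
\end{definition}

We rely on the main theorem of Bakke \emph{et al.}~\cite[\S4]{bswy}. For an interval such as ours, a type is Sierpi\'nski complete if and only if it is orthogonal to the inclusions
\begin{equation}\label{eq:little}
  \{j\mid j=0\lor i=1\}\hookrightarrow\{j\mid j\le i\}\qquad(i:\II),
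\end{equation}
and such a type is Segal complete.

\begin{theorem}\label{thm:representation}
The following are equivalent for an object $X$ of $\mathcal E$.
\begin{enumerate}
\item $X$ is the nerve of a chain complete category.
\item $X$ is a predomain.
\item $X$ is Segal, Rezk and chain complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $X=ND$. Since $X^{NP}=N\Cont(P,D)$, the Rezk and chain conditions need only be checked on spaces of maps into nerves. There they say that a category is a complete Segal space, and that a chain extends uniquely to a colimit cocone.

Now let $i$ be given at stage $P$, with open set $O$. The total space of \eqref{eq:little} is the map
\[
  NP\sqcup_{NO}N(O\times[1])\to NM,\qquad M=\{(p,j)\in P\times[1]\mid j\le i(p)\}.
\]
The projection $M\to[1]$ is the cartesian fibration classified by $O\hookrightarrow P$. By (F2), $M$ is the pushout $P\sqcup_O(O\times[1])$ in $\Cat$. A functor out of $M$ is continuous when it is so on both fibres, so this is also a pushout in $\wCat$. By Lemma~\ref{lem:nerve}, $X$ is orthogonal to \eqref{eq:little}. Thus (1) implies (2), and (2) implies (3) as recalled above.

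Assume (3). Then $C=u^*X$ is a category, and so is $G=u^*(X^{\Delta^\infty})$. A map from a stage to $[m]\times[n]$ has linearly ordered image, so $\Delta^m\times\Delta^n$ is the same colimit of simplices in $\mathcal E$ as in simplicial spaces. Hence $u^*(X^{\Delta^\omega})\simeq\Fun(\omega,C)$, and chain completeness says that the composite
\[
  G\to\Fun(\wbar,C)\to\Fun(\omega,C)
\]
is an equivalence.

The continuous map $\wbar\times[1]\to\wbar$ given by $(t,0)\mapsto t$ and $(t,1)\mapsto\infty$ induces a transformation $\id_G\to\mathrm{const}\circ\ev_\infty$. It is invertible on constant objects and after applying $\ev_\infty$, so it is the unit of an adjunction $\ev_\infty\dashv\mathrm{const}$. Transporting this adjunction to $\Fun(\omega,C)$, we find that $C$ is chain complete and that every object of $G$ gives a colimit cocone. Therefore $X\to u_*C$ factors through $NC$. The map $X\to NC$ is an equivalence at each $[n]$ by construction, and at $\wbar$ because both sides restrict by equivalences to $\Map(\omega,C)$.
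\end{proof}

\section{Algebraic categories}

\subsection{Completion under chains}

For a countable category $K$, let $\widehat K\subseteq\Ind(K)$ be the full subcategory of those presheaves whose values are countable. It contains $K$ and is closed under retracts and colimits of chains.

\begin{lemma}\label{lem:completion}
Let $K$ be a countable category.
\begin{enumerate}
\item Every $x\in\widehat K$ is the colimit of a chain in $K$, and every such chain is cofinal in $K_{/x}$.
\item For chain complete $D$, a functor $\widehat K\to D$ is continuous if and only if it is left Kan extended from $K$. Restriction $\Cont(\widehat K,D)\to\Fun(K,D)$ is an equivalence.
\item The compact objects of $\widehat K$ are the retracts of objects of $K$, and they form a countable category.
\item If $K$ has finite colimits, then $\widehat K$ is closed in $\Ind(K)$ under countable colimits.
\end{enumerate}
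\end{lemma}

\begin{proof}
(1) We build a chain $k_0\to k_1\to\cdots$ in $K_{/x}$. For each $n$ there are, up to homotopy, countably many lifting problems of a disc boundary inclusion against one of the maps $\Map(k,k_n)\to x(k)$. Since $x(k)$ is the filtered colimit of $\Map(k,-)$ over $K_{/x}$, each problem can be solved after passing along an arrow of $K_{/x}$. Solving them all in turn, we obtain $\colim_n\Map(k,k_n)\simeq x(k)$. The contractibility of the fibres of this map is the hypothesis of Quillen's Theorem~A, which gives cofinality.

(2) By (1), each $G\colon K\to D$ has a pointwise left Kan extension $\widehat G$, and every continuous functor is of this form. The functor $\widehat G$ is continuous because $\Map(\widehat Gx,d)\simeq\Map(x,\Map(G-,d))$.

(3) A compact object is a retract of a term of its chain, and retracts of objects of $K$ are compact. A retract of $k$ is determined up to equivalence by an idempotent of the countable monoid $\pi_0\Map(k,k)$.

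(4) By (1), the objects of $\widehat K$ are $\aleph_1$-compact in the presentable category $\Ind(K)$. Conversely, an $\aleph_1$-compact object is a retract of a countable directed colimit of representables, so it lies in $\widehat K$. Such objects are closed under countable colimits.
\end{proof}

\begin{definition}
A category is \emph{algebraic} when it is equivalent to $\widehat K$ for some countable $K$. A \emph{domain} is an algebraic category with finite colimits.
\end{definition}

An algebraic category $C$ is equivalent to $\widehat{C^c}$. In a domain, the compact objects are closed under finite colimits, and all countable colimits exist. The algebraic posets are the $\omega$-algebraic cpos, and the posets that are domains are the $\omega$-algebraic lattices. Every stage is a domain, and every countable space is algebraic.

\begin{lemma}\label{lem:recognition}
Let $C$ be chain complete.
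\begin{enumerate}
\item If a countable full subcategory $K\subseteq C^c$ generates $C$ under iterated colimits of chains, then $C\simeq\widehat K$.
\item Suppose that $C$ has finite colimits. Let $G$ be a countable set of compact objects such that the functors $\Map(g,-)$, for $g\in G$, have countable values and are jointly conservative. Then $C$ is a domain, and $C^c$ is the closure of $G$ under finite colimits and retracts.
\end{enumerate}
\end{lemma}

\begin{proof}
For any countable full $K\subseteq C^c$, the continuous extension $j\colon\widehat K\to C$ is fully faithful, as one sees by writing both arguments of a mapping space as colimits of chains. Its image is therefore closed under colimits of chains, which proves (1).

For (2), let $K$ be the closure of $G$ under finite colimits. For $k\in K$, the functor $\Map(k,-)$ is continuous and has countable values, and by induction $K$ is countable. The restricted Yoneda embedding thus lands in $\widehat K$, where it is a conservative right adjoint to $j$. So $j$ is an equivalence.
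\end{proof}

\subsection{The category of domains is a domain}

\begin{definition}
Let $\mathcal A\subseteq\Cat$ be the subcategory of algebraic categories and continuous functors that preserve compact objects. Let $\mathcal D\subseteq\mathcal A$ be the subcategory of domains and those morphisms that also preserve finite colimits.
\end{definition}

\begin{observation}\label{obs:bases}
The functor $C\mapsto C^c$ identifies $\mathcal A$ and $\mathcal D$ with the full subcategories of countable objects in $\Cat^\natural$ and $\Rex^\natural$ respectively. A functor between domains belongs to $\mathcal D$ if and only if it has a continuous right adjoint.
\end{observation}

\begin{proof}
If $K$ has finite colimits, then $\widehat K$ consists of the left exact presheaves with countable values. So for right exact $f\colon K\to K'$, restriction along $f$ is a continuous right adjoint to the extension $\widehat K\to\widehat{K'}$. Conversely, a functor with a continuous right adjoint preserves colimits and compact objects. The rest is Lemma~\ref{lem:completion}.
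\end{proof}

\begin{proposition}\label{prop:category-of-domains}
The categories $\mathcal A$ and $\mathcal D$ are domains. In both, the functor $C\mapsto C^c$ to $\Cat$ preserves and reflects colimits of chains. In particular $\mathcal D\to\mathcal A$ is continuous.
\end{proposition}

\begin{proof}
We treat $\mathcal D$; for $\mathcal A$, omit all mention of finite colimits inside the objects. By (F4), the countable objects of $\Rex^\natural$ are closed under colimits of chains, and these are computed in $\Cat$. The initial object is countable.

Let $Q$ be the pushout of a span of countable objects, presented by quasi-categories with the span countable. The pushout square involves countably many simplices of $Q$. Close them off, in $\omega$ steps, under the following operations:
\begin{itemize}
\item choosing a filler for each inner horn;
\item choosing a colimit cocone in $Q$ for each finite diagram;
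\item for each finite colimit cocone of $Q$ already obtained, choosing solutions to the extension problems that express its universal property.
\end{itemize}
The result is a countable quasi-category $Q'\subseteq Q$ with finite colimits, through which the square factors by right exact functors. The idempotent completion of $Q'$ is countable by Lemma~\ref{lem:completion}(3). By the universal property of the pushout, $Q$ is a retract of this completion. Hence $Q$ is countable, and $\mathcal D$ has finite colimits.

Let $g\in\Rex^\natural$ be free on $[1]$. It is the closure of the representable presheaves on $[1]$ under finite colimits and retracts. It is countable, by Lemma~\ref{lem:recognition}(2) applied to the presheaves on $[1]$ with countable values. The functor $\Map(g,K)\simeq\Map_\Cat([1],K)$ is continuous and conservative in $K$, and it takes countable values on countable $K$. Now apply Lemma~\ref{lem:recognition}(2) to $\mathcal D$.
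\end{proof}

\section{Continuous families}\label{sec:families}

Let $B$ be chain complete. By (F1), the cocartesian fibration $E\to B$ classified by any functor $B\to\mathcal A$ is a morphism of $\wCat$. We write $E^f\subseteq E$ for the full subcategory of objects that are compact in their fibre. It is again cocartesian over $B$.

\begin{definition}
An \emph{algebraic fibration} is a cocartesian fibration classified by a continuous functor to $\mathcal A$. A \emph{domain fibration} is one classified by a continuous functor to $\mathcal D$.
\end{definition}

Both classes are stable under pullback in $\wCat$, and domain fibrations are also cartesian by (F3). Over $[n]$, continuity of the classifying functor is automatic. Over $\wbar$, it means that
\[
  \theta\colon\colim_{n<\infty}E_n^c\to E_\infty^c
\]
is an equivalence. When the base is a stage, we write $x_t$ for the cocartesian transport of an object $x$ to the fibre over $t$.

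\begin{lemma}\label{lem:compactness}
Let $E\to\wbar$ be classified by an arbitrary functor to $\mathcal A$. Then $\theta$ is fully faithful if and only if every $e\in E_m^c$ with $m<\infty$ is compact in $E$.
\end{lemma}

\begin{proof}
Put $h=\Map_E(e,-)$. For $x\in E_j$ with $j<\infty$, the section $t\mapsto x_t$ is a colimit cocone. The functor $h$ preserves it exactly when
\[
  \colim_n\Map_{E_n}(e_n,x_n)\to\Map_{E_\infty}(e_\infty,x_\infty)
\]
is an equivalence. Full faithfulness of $\theta$ is this statement for all fibrewise compact $e$ and $x$. This proves one direction.

Conversely, suppose that $\theta$ is fully faithful. Both sides of the displayed map are continuous in $x\in E_j$, so it is an equivalence for all $x$. Also $h$ is continuous on each fibre. It remains to consider a chain $x^0\to x^1\to\cdots$ over an unbounded sequence of finite indices $t_j$. Let $y(j,t)$ be the transport of $x^j$ to $t_j\vee t$. The map $j\mapsto(j,t_j)$ is cofinal in $\omega\times\omega$, and $\colim_jx^j=\colim_jy(j,\infty)$ by (F1). Therefore
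\[
  \colim_jh(x^j)\simeq\colim_j\colim_{n<\infty}h(y(j,n))\simeq\colim_jh(y(j,\infty))\simeq h(\colim_jx^j).\qedhere
\]
\end{proof}

\subsection{Dependent sums}

\begin{lemma}\label{lem:total}
Let $E\to B$ be an algebraic fibration with $B$ algebraic. Then $E$ is algebraic, and $E^c=E^f|_{B^c}$. If $E\to B$ is a domain fibration and $B$ is a domain, then $E$ is a domain.
\end{lemma}

\begin{proof}
Let $k\in B^c$ and $e\in E_k^c$, and let $x^\bullet\colon\wbar\to E$ be a colimit cocone over $b^\bullet$. The map
\[
  \colim_n\Map_E(e,x^n)\to\Map_E(e,x^\infty)
\]
lies over the equivalence $\colim_n\Map_B(k,b^n)\simeq\Map_B(k,b^\infty)$. A point of the base is represented by an arrow $k\to b^m$. The map of fibres over that point is the same comparison map, formed in the pullback of $E$ along the continuous diagram $k\to b^m\to b^{m+1}\to\cdots\to b^\infty$. It is an equivalence by Lemma~\ref{lem:compactness}. So $K=E^f|_{B^c}$ consists of compact objects.

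The category $K$ is countable, since it is cocartesian over $B^c$ with countable fibres. Every object of $E$ is the colimit of a chain of objects $e\in E_b^c$ in its own fibre. Write $b=\colim_nk^n$ with $k^n$ compact. Then $E_b^c=\colim_nE_{k^n}^c$, so each such $e$ is the colimit of a cocartesian chain in $K$. By Lemma~\ref{lem:recognition}(1), $E\simeq\widehat K$.

Finally, let $x\in E_b$ be compact in $E$. It is a retract of an object of $K$, so $b$ is compact. It is compact in $E_b$ because $\Map_{E_b}(x,-)$ is the fibre of $\Map_E(x,-)\to\Map_B(b,b)$ over the identity. The statement about domains follows from (F1).
\end{proof}

\begin{proposition}\label{prop:sums}
Let $P$ be a stage. If $q\colon E\to A$ and $p\colon A\to P$ are both algebraic fibrations, or both domain fibrations, then so is $pq$.
\end{proposition}

\begin{proof}
The composite is cocartesian, and Lemma~\ref{lem:total} applied to $E_t\to A_t$ shows that its fibres are of the required kind. Its transport $E_t\to E_{t'}$ lies over the transport $A_t\to A_{t'}$, preserves $q$-cocartesian arrows, and is given on each fibre by a transport functor of $q$. By (F1) it preserves the required colimits, and by Lemma~\ref{lem:total} it preserves compact objects. So $pq$ is classified by a functor to $\mathcal A$ or to $\mathcal D$.

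It remains to check continuity when $P=\wbar$. By Lemma~\ref{lem:total}, applied to $p$ and then to $q$, every object of $E_m^c$ with $m<\infty$ is compact in $E$. So $\theta$ is fully faithful by Lemma~\ref{lem:compactness}.

An object of $E_\infty^c$ is a compact object $e$ of the fibre of $q$ over some $a'\in A_\infty^c$. We have $a'=a_\infty$ for some $a\in A_m^c$ with $m<\infty$, and $t\mapsto a_t$ is continuous. Hence $e$ is transported from a compact object over some $a_n$ with $n<\infty$. Thus $\theta$ is essentially surjective.
\end{proof}

\subsection{Dependent products}

\begin{proposition}\label{prop:products}
Let $P$ be a stage, $p\colon A\to P$ an algebraic fibration, and $q\colon E\to A$ a domain fibration. The dependent product of $Nq$ along $Np$ is the nerve of a domain fibration $W\to P$. An arrow of $W$ is cartesian if, as a section of $q$, it sends the $p$-cocartesian arrows of $A^f$ to $q$-cartesian arrows.
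\end{proposition}

\begin{proof}
Using (F2), define $W\to P$ in $\Cat$ by
\[
  \Fun_{/P}(T,W)\simeq\Fun_{/A}(T\times_PA^f,E).
\]

\emph{The fibres are domains.} The fibre $W_t$ is the category of sections of $q$ over $A_t^c$. By (F3) it has pointwise countable colimits, and evaluation at $k\in A_t^c$ has a left adjoint $e\mapsto(k\searrow e)$. For $e\in E_k^c$, we call $k\searrow e$ a \emph{step function}. As
\[
  \Map_{W_t}(k\searrow e,w)\simeq\Map_{E_k}(e,w(k)),
\]
the step functions satisfy the hypotheses of Lemma~\ref{lem:recognition}(2). So $W_t$ is a domain, and $W_t^c$ is generated by step functions under finite colimits and retracts.

\emph{The projection is cartesian.} By (F2), an arrow over $t\le t'$ with target $w$ is a lift to $E$ of the cocartesian transformation $A_t^c\times[1]\to A$, ending at the restriction of $w$. Since $q$ is cartesian, we can choose this lift to be pointwise cartesian.

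Such an arrow is cartesian in $W$. Indeed, given $t''\le t\le t'$, (F2) shows that $\Lambda^2_2\times_PA^f\to[2]\times_PA^f$ is a pushout of $A^c_{t''}\times\Lambda^2_2\to A^c_{t''}\times[2]$. The last edge of the horn is sent to a cartesian arrow of $\Fun(A^c_{t''},E)\to\Fun(A^c_{t''},A)$, so the space of fillers is contractible.

\emph{The projection is cocartesian.} For $k\in A_t^c$, evaluation along the section $k_\bullet\colon P_{\ge t}\to A^f$ is a functor $\ev_k\colon W|_{\ge t}\to k_\bullet^*E$. By the description of cartesian arrows, it induces equivalences
\begin{equation}\label{eq:step}
  \Map_W(k\searrow e,w)\simeq\Map_{k_\bullet^*E}(e,\ev_kw),
\end{equation}
natural in $w\in W|_{\ge t}$. For $w\in W_{t'}$, the right side is $\Map_{W_{t'}}(k_{t'}\searrow e_{t'},w)$. So the left adjoint of the reindexing functor $W_{t'}\to W_t$ is defined at $k\searrow e$, with value $k_{t'}\searrow e_{t'}$. The objects at which it is defined are closed under countable colimits, so it is defined everywhere. It preserves colimits and step functions, and hence compact objects. By (F3), $W\to P$ is classified by a functor to $\mathcal D$. In particular, it is a morphism of $\wCat$.

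\emph{Its nerve is the dependent product.} Let $T\to P$ be a map of stages, and put $A_T=T\times_PA$. By Lemma~\ref{lem:nerve}, an element of the dependent product over $T$ is a continuous functor $\varphi\colon A_T\to E$ over $A$. Restricting $\varphi$ to $A_T^f$ gives a functor $w\colon T\to W$ over $P$, naturally in $T$.

By Lemma~\ref{lem:total}, $A_T$ is algebraic with $A_T^c=T^c\times_PA^f$. By Lemma~\ref{lem:completion}(2), applied with targets $E$ and $A$, the map $\varphi\mapsto w|_{T^c}$ is an equivalence onto $\Map_{/P}(T^c,W)$. By the same lemma, the continuous functors $T\to W$ over $P$ also restrict by an equivalence to this space. So it suffices to show that $w$ is continuous.

Both $\varphi$ and $q\varphi$ are left Kan extended from $A_T^c$, and therefore so are their restrictions to $A_T^f$. It follows that, for every $w'\in\Fun_{/P}(T,W)$, restriction is an equivalence
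\[
  \Map(w,w')\simeq\Map(w|_{T^c},w'|_{T^c}).
\]
The continuous extension of $w|_{T^c}$ has the same universal property, so it is equivalent to $w$.

\emph{The classifying functor is continuous.} Let $P=\wbar$, and let $k\in A_m^c$ with $m<\infty$. The functor $\ev_k$ is continuous. Indeed, a continuous $\wbar\to W|_{\ge m}$ comes from a continuous $\varphi$ by the previous step, and $\ev_k$ composes $\varphi$ with a cocartesian section, which is continuous.

Each $e\in E_k^c$ is compact in $k_\bullet^*E$ by Lemma~\ref{lem:compactness}. By \eqref{eq:step}, $k\searrow e$ is therefore compact in $W$. The objects of $W_m$ that are compact in $W$ are closed under retracts and under finite colimits in $W_m$, so they include all of $W_m^c$. By Lemma~\ref{lem:compactness}, $\theta\colon\colim_nW_n^c\to W_\infty^c$ is fully faithful.

As $\theta$ is a morphism of $\Rex^\natural$, its image is closed under finite colimits and retracts. The image contains every step function, because the pair defining a step function over $\infty$ is transported from a finite index, as in the proof of Proposition~\ref{prop:sums}. Thus $\theta$ is an equivalence.
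\end{proof}

\subsection{Partial map classifiers}

\begin{proposition}\label{prop:lifting}
If $E\to P$ is an algebraic fibration over a stage, then the fibrewise partial map classifier of $NE\to NP$ is the nerve of an algebraic fibration.
\end{proposition}

\begin{proof}
It is the pullback of $LNE\to LNP$ along the canonical map $\II\times NP\to LNP$. By Lemma~\ref{lem:interval}, it is therefore the nerve of $E^\triangleleft\times_{P^\triangleleft}([1]\times P)$. This category is cocartesian over $P$ and is classified by $t\mapsto E_t^\triangleleft$. Each $E_t^\triangleleft$ is algebraic with compact objects $(E_t^c)^\triangleleft$, and $(-)^\triangleleft$ preserves colimits of chains in $\Cat$.
\end{proof}

\section{Subuniverses of domains}

\subsection{Self-containment}

\begin{construction}
Put $\Alg=N\mathcal A$ and $\Dom=N\mathcal D$. The inclusions of $\mathcal A$ and $\mathcal D$ in $\Cat$ classify fibrations whose nerves are families of types over $\Alg$ and $\Dom$. These determine maps $\Dom\to\Alg\to\mathcal U$.
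\end{construction}

\begin{lemma}\label{lem:univalence}
The maps $\Alg\to\mathcal U$ and $\Dom\to\mathcal U$ are embeddings. A type at stage $P$ belongs to $\Alg$ exactly when it is the nerve of an algebraic fibration over $P$, and to $\Dom$ exactly when it is the nerve of a domain fibration.
\end{lemma}

\begin{proof}
As $\mathcal A$ is a subcategory of $\Cat$, the space $\Alg(P)$ embeds in $\Map(P,\Cat)$. By straightening, the latter embeds in the core of $\Cat_{/P}$, since every equivalence over $P$ preserves cocartesian arrows. Every equivalence is also continuous, so $\Alg(P)$ embeds in the core of $\wCat_{/P}$. By Lemma~\ref{lem:nerve}, this embeds in the core of $\mathcal E_{/NP}$. The argument for $\Dom$ is identical.
\end{proof}

Membership of either subuniverse is thus a proposition, so closure properties can be checked one stage at a time. A point $\bot:X$ is \emph{initial} when $\hom_X(\bot,x)$ is contractible for all $x:X$.

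\begin{theorem}\label{thm:main}
The following hold in the internal language of $\mathcal E$.
\begin{enumerate}
\item Every member of $\Alg$ is a predomain, and every member of $\Dom$ has an initial point.
\item $\Dom$ and $\Alg$ are members of $\Dom$.
\item $\Dom$ and $\Alg$ are closed under dependent sums and under $L$.
\item If $A:\Alg$ and $B\colon A\to\Dom$, then $\prod_{(a:A)}B(a)$ is in $\Dom$.
\item $\Dom$ contains $1$ and $\II$. The subuniverse $\Alg$ contains $\emptyset$, $2$, $\mathbb N$, all spheres, and the propositions $(i=1)$.
\end{enumerate}
The closed members of $\Alg$ and $\Dom$ are the nerves of the algebraic categories and of the domains, respectively.
\end{theorem}

\begin{proof}
(1) The universal family over $\Alg$ is a map between nerves, which are predomains by Theorem~\ref{thm:representation}. Types defined by orthogonality are closed under pullback, so its fibres are predomains. In the universal domain fibration, the initial objects of the fibres form a cocartesian, and hence continuous, section $\bot$. At any stage $P$, the elements of $\hom(\bot,x)$ form the mapping space from $\bot$ to $x$ in the category of sections over $P$. This is contractible by \cite[5.1.2.2]{htt}.

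(2) is Proposition~\ref{prop:category-of-domains}, and the final assertion is the case $P=[0]$ of Lemma~\ref{lem:univalence}.

(5) The nerve of a countable space is the corresponding constant presheaf, because stages are weakly contractible. The family $(i=1)$ is the nerve of the algebraic fibration $\{1\}\to[1]$.

For (3) and (4), work at a stage $P$. A member of $\Alg$ is an algebraic fibration $A\to P$. By Lemma~\ref{lem:nerve}, a family of members of $\Alg$ or $\Dom$ indexed by it is an algebraic or domain fibration over $A$. Now apply Propositions~\ref{prop:sums}, \ref{prop:products} and~\ref{prop:lifting}. Closure of $\Dom$ under $L$ follows from its closure under sums, together with (4) and (5).
\end{proof}

\begin{remark}
The two subuniverses are both needed. The subuniverse $\Dom$ omits the empty type, and so is not closed under identity types. The subuniverse $\Alg$ is not closed under function types, as $\mathbb N\to2$ is uncountable and discrete.
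\end{remark}

\subsection{Directed univalence}

Call $l\colon A\to B$ a \emph{left adjoint} when there exist a function $r\colon B\to A$, arrows $\id\to rl$ and $lr\to\id$, and two triangles witnessing the triangle identities. Cocartesian transport in the universal family is continuous by (F1), so each $X\colon\II\to\Dom$ determines a function $X(0)\to X(1)$.

\begin{theorem}\label{thm:directed}
Transport is an equivalence
\[
  (\II\to\Dom)\;\simeq\;\textstyle\sum_{(A,B:\Dom)}\{\,l\colon A\to B\mid l\text{ is a left adjoint}\,\}.
\]
\end{theorem}

\begin{proof}
At stage $P$, the left side is the space of natural transformations between continuous functors $P\to\mathcal D$. By straightening, these are the functors $l\colon A\to B$ between domain fibrations over $P$ that preserve cocartesian arrows and lie fibrewise in $\mathcal D$. Such functors are continuous by (F1). The right side is the space of continuous functors $l\colon A\to B$ over $P$ that have a continuous right adjoint relative to $P$.

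By the dual of \cite[7.3.2.6]{ha}, $l$ has a relative right adjoint $r$ if and only if it preserves cocartesian arrows and has fibrewise right adjoints. If $r$ is continuous, then so are its restrictions to the fibres, and $l$ lies fibrewise in $\mathcal D$ by Observation~\ref{obs:bases}. Conversely, if $l$ lies fibrewise in $\mathcal D$, then it preserves the compact objects of the total categories by Lemma~\ref{lem:total}. As $A$ is algebraic, its compact objects detect equivalences, and so $r$ is continuous.
\end{proof}

\subsection{Truncated domains do not suffice}

The next result is proved in homotopy type theory, with no interval. It adapts an argument of Kraus and Sattler~\cite{kraus-sattler}. Note that $\Dom$ satisfies its closure hypotheses by Theorem~\ref{thm:main}, and that every exponential ideal is closed under powers by spheres.

\begin{proposition}\label{prop:truncation}
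Let $\mathcal V\subseteq\mathcal U$ be a subuniverse that is equivalent to one of its own members. Suppose that $\mathcal V$ is closed under binary products and under $X\mapsto X^{S^m}$ for all $m\ge1$. If all its members are $n$-types for some $n$, then all its members are propositions.
\end{proposition}

\begin{proof}
We use induction on $n$; note that $\mathcal V$ is itself an $n$-type. If $n=0$, then the symmetry of $X\times X$ is the identity for each member $X$, so $X$ is a proposition.

If $n\ge1$, consider the member $Y=X^{S^n}\simeq\sum_{(x:X)}\Omega^n(X,x)$. By univalence,
\[
  \textstyle\prod_{(y:Y)}\Omega^n(Y,y)\simeq\Omega^{n+1}(\mathcal V,Y),
\]
and the right side is contractible. The left side has an element whose value at $(x,p)$ projects to $p\in\Omega^n(X,x)$. For $n=1$ this is because conjugation by $p$ fixes $p$. For $n\ge2$ it is because $Y\to X$ has sets as fibres, and so induces equivalences on $\Omega^n$. Hence every $p$ is trivial, and every member $X$ is an $(n-1)$-type.
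\end{proof}

\section{Recursion in the universe}

\subsection{Fixed points}

The following is the usual argument of synthetic domain theory~\cite{hyland}. Sierpi\'nski completeness supplies the algebra structure that it needs.

\begin{construction}\label{con:fix}
Let $X:\Dom$ and $f\colon X\to X$. The initial point and its arrows to all points define a map $X_\bot\to X$. It extends along $\sigma_X$ to a map $\alpha\colon LX\to X$, which satisfies $\alpha\eta=\id$ and sends the undefined element to $\bot$. Let $d\colon\Delta^\omega\to X$ be the homomorphism into the algebra $\alpha\circ Lf$. Then
\[
  d(0)=\bot,\qquad d\circ\suc=f\circ d.
\]
By chain completeness, $d$ extends to $\Delta^\infty$, together with the second identification. So $\mathsf{fix}(f)=d(\infty)$ satisfies $\mathsf{fix}(f)=f(\mathsf{fix}(f))$.
\end{construction}

\begin{corollary}
Every function $F\colon\Dom\to\Dom$ has a fixed point $\mathsf{fix}(F)$, with an equivalence $\mathsf{in}\colon F(\mathsf{fix}(F))\simeq\mathsf{fix}(F)$. The same holds for every endofunction of $\Alg$, or of any member of $\Dom$ such as $\Dom\to\Dom$.
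\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, Construction~\ref{con:fix} applies to each of these types.
\end{proof}

The coincidence of limits and colimits takes the following form.

\begin{observation}\label{obs:bilimit}
For a domain fibration $W\to\wbar$, cartesian transport is an equivalence $W_\infty\simeq\lim_{n<\infty}W_n$.
\end{observation}

\begin{proof}
Each $W_t$ consists of the left exact presheaves on $W_t^c$ with countable values, and cartesian transport is restriction. We have $W_\infty^c=\colim_nW_n^c$ in $\Cat$, and every finite diagram in $W^c_\infty$ comes from a finite index.
\end{proof}

\subsection{Algebraic compactness}

\begin{definition}
For $A,B:\Dom$, let $A\multimap B$ be the type of \emph{strict} functions, namely those that preserve the initial point. A \emph{na\"ive functor} consists of a function $F\colon\Dom\to\Dom$, functions $(A\multimap B)\to(FA\multimap FB)$, and identifications $F(\id)=\id$ and $F(g\circ f)=Fg\circ Ff$. Nothing is required of these identifications.
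\end{definition}

At a stage, strictness can be checked on each fibre separately. The reason that no coherence is needed is that transport can be recognised from two equations, whatever their witnesses may be.

\begin{definition}
Let $X\colon\II\to\Dom$. A \emph{forward system} on $X$ is a family of functions $\tau_{ij}\colon X(i)\to X(j)$, for $i\le j$, such that $\tau_{ii}=\id$ and $\tau_{j1}\tau_{0j}=\tau_{01}$ for all $i,j:\II$. A \emph{backward system} is a family $\rho_{ij}\colon X(i)\to X(j)$, for $i\ge j$, such that $\rho_{ii}=\id$ and $\rho_{j0}\rho_{1j}=\rho_{10}$.
\end{definition}

A na\"ive functor $F$ evidently takes a system of strict maps on $X$ to a system of the same kind on $F\circ X$.

\begin{lemma}\label{lem:systems}
Let $X\colon\II\to\Dom$ be given at stage $P$, with total category $E\to P\times[1]$. For $p\in P$, write $E_p\to[1]$ for the restriction of $E$ to $p$.
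\begin{enumerate}
\item Cocartesian transport defines a forward system of strict maps. Cartesian transport defines a backward system.
\item For any forward system, the functor $(i,x)\mapsto\tau_{i1}x$ inverts the cocartesian arrows of each $E_p$. For any backward system, the arrows $j\mapsto\rho_{1j}x$ of each $E_p$ are cartesian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two transports for $E\to[1]$ are functors over $P$ satisfying the required equations. Their continuity can be checked for each value of $(i,j)$ separately. There they are identities or one of the adjoints $l\dashv r$ of Theorem~\ref{thm:directed}, and these are continuous. Left adjoints are strict.

(2) Given $\tau$, define $T\colon E_p\to E_p$ by $T(i,x)=(1,\tau_{i1}x)$. The map
\[
  (j,(i,x))\mapsto(i\vee j,\tau_{i,i\vee j}x)
\]
is a transformation $\nu\colon\id\to T$ by the first equation, and it is invertible on the fibre over $1$. For $x$ over $0$, the arrow $T\nu_x$ is $j\mapsto\tau_{j1}\tau_{0j}x$, which is invertible by the second equation. So $\nu T$ and $T\nu$ are invertible. By \cite[5.2.7.4]{htt}, $T$ is the reflection onto the fibre over $1$, with unit $\nu$. Its unit arrows are the cocartesian arrows, and it inverts them. Dually, $\rho$ defines the coreflection onto the fibre over $0$, whose counit arrows $j\mapsto\rho_{1j}x$ are cartesian.
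\end{proof}

\begin{theorem}\label{thm:compact}
Let $F$ be a na\"ive functor, and put $\mu=\mathsf{fix}(F)$. For all $A:\Dom$, $a\colon FA\multimap A$ and $c\colon A\multimap FA$, the types
\[
  \textstyle\sum_{(h:\mu\multimap A)}h\circ\mathsf{in}=a\circ Fh
  \qquad\text{and}\qquad
  \sum_{(h:A\multimap\mu)}h=\mathsf{in}\circ Fh\circ c
\]
are contractible.
\end{theorem}

\begin{proof}
Let all the data be given at a stage $P$. It suffices to show that each type has a contractible space of sections over $P$. Let $D\colon\Delta^\infty\to\Dom$ be the chain of Construction~\ref{con:fix}, so that $D(0)=1$, $D\circ\suc=F\circ D$ and $D(\infty)=\mu$. It is a domain fibration over $P\times\wbar$.

\emph{The cartesian transports $D(t')\to D(t)$ are strict.} For $t'=t+1$ we use induction on $t<\infty$, the case $t=0$ being trivial. If the claim holds for $t$, then cartesian transport over $t\le t+1$ is a backward system $\rho$ of strict maps. So $F\rho$ is a backward system of strict maps over $t+1\le t+2$. By Lemma~\ref{lem:systems}(2), $F\rho_{10}$ computes cartesian transport, which proves the claim for $t+1$.

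Now fix $p\in P$ and $m<\infty$. We have shown that the arrows $\bot_m\to\bot_n$ of $D_p$ are cartesian for finite $n\ge m$. Each $e\in D_p(m)^c$ is compact in $D_p$ by Lemma~\ref{lem:compactness}, and $\bot_\infty=\colim_n\bot_n$. So $\Map(e,\bot_m)\to\Map(e,\bot_\infty)$ is an equivalence. Hence $\bot_m\to\bot_\infty$ is cartesian too.

\emph{A tower of approximations.} For the first and second types respectively, consider the closed family over $t:\Delta^\infty$ given by
\[
  \textstyle\prod_{(p:NP)}(D_p(t)\to A_p)\qquad\text{or}\qquad\prod_{(p:NP)}(A_p\to D_p(t)).
\]
By Propositions~\ref{prop:sums} and~\ref{prop:products}, it is the nerve of a domain fibration $W\to\wbar$. By Proposition~\ref{prop:products} and Lemma~\ref{lem:systems}(2), an arrow of $W$ is cartesian if it has the respective form
\begin{equation}\label{eq:cartesian}
  i\mapsto h\circ\tau_{i1}\qquad\text{or}\qquad i\mapsto\rho_{1i}\circ h,
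\end{equation}
where $\tau$ is any forward system, and $\rho$ any backward system, on the relevant restriction of $D$.

Let $H\subseteq W$ be the full subcategory of strict maps. Both transports of $D$ are strict, so $H$ is closed under cartesian transport. Every cartesian arrow of $H$ therefore has the form \eqref{eq:cartesian}, with $h$ and the system strict. Clearly $H_0$ is contractible.

An object of $W_\infty$ is strict as soon as its images in all the $W_n$ are. In the first case this is because left adjoints preserve $\bot$. In the second it is because the transports $D_p(\infty)\to D_p(n)$ are strict and, by Observation~\ref{obs:bilimit}, jointly conservative. Applying that observation to $W$, we obtain $H_\infty\simeq\lim_nH_n$.

\emph{The fixed point equation.} The expression $a\circ Fh$, or $Fh\circ c$, defines a functor $\Phi\colon H\to H$ over $\suc$, using $D\circ\suc=F\circ D$. The space that we must show contractible is the space $\Fix(\Phi_\infty)$ of fixed points of $\Phi_\infty$ on the core of $H_\infty$.

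The functor $\Phi$ sends the arrows \eqref{eq:cartesian} to
\[
  i\mapsto(a\circ Fh)\circ F\tau_{i1}\qquad\text{or}\qquad i\mapsto F\rho_{1i}\circ(Fh\circ c).
\]
These again have the form \eqref{eq:cartesian}, so $\Phi$ preserves cartesian arrows. It thus straightens to a natural transformation $\Phi_t\colon H_t\to H_{t+1}$ of functors on $\wbar^{\mathrm{op}}$. Composing with cartesian transport $r_t\colon H_{t+1}\to H_t$ gives a natural endomorphism $\Psi_t=r_t\Phi_t$, with $\Psi_\infty=\Phi_\infty$. Therefore
\[
  \Fix(\Phi_\infty)\simeq\lim_{n<\infty}\Fix(\Psi_n).
\]
By naturality, $\Psi_{n+1}\simeq\Phi_nr_n$. The composites $\Phi_nr_n$ and $r_n\Phi_n$ have equivalent spaces of fixed points, so $\Fix(\Psi_{n+1})\simeq\Fix(\Psi_n)$. Since $H_0$ is contractible, every space in the tower is contractible, and so is its limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adamek} J.~Ad\'amek. A categorical generalization of Scott domains. \emph{Math. Structures Comput. Sci.} 7, 1997.

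\bibitem{aoki} K.~Aoki. Higher presentable categories and limits. arXiv:2510.13503.

\bibitem{ayala-francis} D.~Ayala and J.~Francis. Fibrations of $\infty$-categories. \emph{Higher Structures} 4, 2020.

\bibitem{bswy} F.~Bakke, J.~Sterling, M.~D. Williams, and L.~Ye. The synthetic Sierpi\'nski cone. arXiv:2605.00773.

\bibitem{cfw} G.~L. Cattani, M.~Fiore, and G.~Winskel. A theory of recursive domains with applications to concurrency. \emph{LICS}, 1998.

\bibitem{coquand} T.~Coquand. Categories of embeddings. \emph{Theoret. Comput. Sci.} 68, 1989.

\bibitem{cgw} T.~Coquand, C.~Gunter, and G.~Winskel. Domain theoretic models of polymorphism. \emph{Inform. and Comput.} 81, 1989.

\bibitem{fiore-rosolini-cpos} M.~Fiore and G.~Rosolini. The category of cpos from a synthetic viewpoint. \emph{Electron. Notes Theor. Comput. Sci.} 6, 1997.

\bibitem{fiore-rosolini-models} M.~Fiore and G.~Rosolini. Two models of synthetic domain theory. \emph{J. Pure Appl. Algebra} 116, 1997.

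\bibitem{freyd} P.~Freyd. Algebraically complete categories. In \emph{Category Theory}, Lecture Notes in Math. 1488, 1991.

\bibitem{gwb} D.~Gratzer, J.~Weinberger, and U.~Buchholtz. The $\infty$-category of $\infty$-categories in simplicial type theory. arXiv:2602.02218.

\bibitem{hyland} J.~M.~E. Hyland. First steps in synthetic domain theory. In \emph{Category Theory}, Lecture Notes in Math. 1488, 1991.

\bibitem{hyland-pitts} J.~M.~E. Hyland and A.~M. Pitts. The theory of constructions: categorical semantics and topos-theoretic models. \emph{Contemp. Math.} 92, 1989.

\bibitem{kraus-sattler} N.~Kraus and C.~Sattler. Higher homotopies in a hierarchy of univalent universes. \emph{ACM Trans. Comput. Log.} 16, 2015.

\bibitem{ha} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem{htt} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009. Numbering as in the revised online version.

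\bibitem{mrdq} D.~O. Mart\'inez-Rivillas and R.~J.~G.~B. de~Queiroz. Solving homotopy domain equations: fixed points and preservation of higher homotopy. arXiv:2104.01195.

\bibitem{pugh-sterling} L.~Pugh and J.~Sterling. When is the partial map classifier a Sierpi\'nski cone? \emph{LICS}, 2025. arXiv:2504.06789.

\bibitem{riehl-shulman} E.~Riehl and M.~Shulman. A type theory for synthetic $\infty$-categories. \emph{Higher Structures} 1, 2017.

\bibitem{scott} D.~Scott. Data types as lattices. \emph{SIAM J. Comput.} 5, 1976.

\bibitem{shulman} M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004.

\bibitem{smyth-plotkin} M.~B. Smyth and G.~D. Plotkin. The category-theoretic solution of recursive domain equations. \emph{SIAM J. Comput.} 11, 1982.

\bibitem{sterling-ye} J.~Sterling and L.~Ye. Domains and classifying topoi. arXiv:2505.13096.

\bibitem{taylor} P.~Taylor. \emph{Recursive Domains, Indexed Category Theory and Polymorphism}. PhD thesis, University of Cambridge, 1986.

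\bibitem{xue} R.~Xue. Topology in synthetic domain theory and its formalisation in Agda. arXiv:2607.17292.

\end{thebibliography}

\end{document}
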